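\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Nmc}{\mathcal{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ing}{\mathrm{Ing}}
\begin{document}

\title{On Multi-source Networks: The Exact Sizes at Which Linear Codes and Shannon Inequalities Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exhaustive computation of Li, Weber and Walsh showed that linear codes suffice, and the Shannon outer bound is tight, for every hyperedge network with $K$ sources and $L$ edges when $K+L\le5$. All sizes for which either statement holds are determined here. The two statements hold for the same sizes: $K=1$, $K+L\le 5$, and $(K,L)\in\{(2,4),(5,1)\}$. At these sizes, vector linear codes over any prescribed finite field exhaust the Shannon bound. At every other size there is a network that needs both nonlinear codes and non-Shannon inequalities. In particular, each need first arises at exactly six variables. No computer is used in the proofs.
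\end{abstract}

\section{Introduction}
The rate region of a multi-source network is usually found by matching an inner bound built from linear codes with an outer bound built from Shannon inequalities. Neither bound is tight in general, so it is important to know how large a network can be before this method may fail. Li, Weber and Walsh \cite{LWW} measure a network by its number $K$ of sources and its number $L$ of non-source hyperedges. By computing the rate regions of 744,119 classes of minimal networks, they showed that the bounds agree whenever $K+L\le5$. They left open the size at which either bound first fails.

Non-Shannon inequalities were first shown to be necessary by Dougherty, Freiling and Zeger \cite{DFZ07}, using the V\'amos matroid. The smallest example known to us is the groupcast index coding problem of Sun and Jafar \cite{SJ}, of size $(6,1)$. The known examples that require nonlinear codes are considerably larger. They join subnetworks needing different field characteristics \cite{DFZ05,BKL,SSA}, or encode a whole Ingleton-violating entropy vector in a network \cite{CG}. On the positive side, Arbabjolfaei \emph{et al.} \cite{ABKSW} computed the regions of the $(5,1)$ networks in which each source has a single receiver, and Ong \cite{Ong} showed that linear codes attain their symmetric rates. For multilevel diversity coding systems of size $(2,4)$, tightness of the Shannon bound is reported in \cite{MDCS} for 429 of the 455 instances.

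This article settles both questions for every size. The classification is stated in \S\ref{sec:model}. In \S\ref{sec:five}, any system of functional dependencies on five variables, cyclic or not, is shown to have an optimal linear solution. This handles all $(5,1)$ networks, and also gives a short proof by hand of the result of \cite{LWW}. All $(2,4)$ networks are handled in \S\ref{sec:twofour}. Finally, \S\ref{sec:minors} gives networks of sizes $(3,3)$, $(4,2)$, $(2,5)$ and $(6,1)$ for which both bounds fail. Every remaining size dominates one of these four.

\section{Background: Network Model, Bounds, and Polymatroids}\label{sec:model}
\subsection{The Model and the Classification}
We use the edge-based description of \cite{LWW}. A $(K,L)$ network $\Asf$ has a set $\Smc$ of $K$ sources, a set $\Emc$ of $L$ edges, and a list of \emph{rules} $S\to i$ on $\Nmc=\Smc\cup\Emc$, with \emph{premise} $S$ and \emph{conclusion} $i\notin S$. Each edge $e$ is the conclusion of exactly one rule $\In(e)\to e$, with $\In(e)\neq\emptyset$, and these encoding rules are acyclic. The other rules are \emph{sinks}, and their conclusions are sources. Any premise may contain both sources and edges. Networks are not assumed to be minimal.

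A polymatroid is a monotone submodular set function $h$ with $h(\emptyset)=0$. Unions are written by juxtaposition, $h(S|J)=h(SJ)-h(J)$, and $I_h(S;J)=h(S)-h(S|J)$. For numbers $x_i$ and subspaces $V_i$, put $x(S)=\sum_{i\in S}x_i$ and $V_S=\sum_{i\in S}V_i$. We say that $h$ \emph{obeys} $S\to i$ if $h(i|S)=0$. It is \emph{feasible} for the rates $(\omega,R)$ if it obeys all the rules of $\Asf$ and
\[
h(s)=\omega_s\ \ (s\in\Smc),\qquad h(\Smc)=\omega(\Smc),\qquad h(e)\le R_e\ \ (e\in\Emc).
\]
The Shannon outer bound $\Rmc_o(\Asf)$ is the set of rates having a feasible polymatroid. The regions $\Rmc_q$, $\Rmc_{\rm linear}$ and $\Rmc_*$ are obtained by restricting $h$ to the conic hull of, respectively, rank functions of subspaces over $\Fbb_q$, such rank functions over all finite fields, and entropy functions. The capacity region $\Rmc_c$ satisfies
\[
\Rmc_q\subseteq\Rmc_{\rm linear}\subseteq\Rmc_*\subseteq\Rmc_c\subseteq\Rmc_o,
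\]
and each of its points has a feasible $h$ that is a limit of entropy functions \cite{LWW,YYZ}.

\begin{theorem}\label{thm:main}
Let $K,L\ge1$.
\begin{enumerate}
\item[(a)] If $K=1$, or $K+L\le5$, or $(K,L)\in\{(2,4),(5,1)\}$, then $\Rmc_q(\Asf)=\Rmc_o(\Asf)$ for every $(K,L)$ network $\Asf$ and every prime power $q$.
\item[(b)] Otherwise there is a $(K,L)$ network $\Asf$ with
\[
\Rmc_{\rm linear}(\Asf)\subsetneq\Rmc_*(\Asf)\subseteq\Rmc_c(\Asf)\subsetneq\Rmc_o(\Asf).
\]
\end{enumerate}
\end{theorem}

\subsection{Linear Polymatroids}
Fix $q$ and let $\Fbb$ be the algebraic closure of $\Fbb_q$. Call a polymatroid \emph{linear} if a positive integer multiple of it is the rank function of a family of subspaces over $\Fbb$. Such a family is defined over a finite extension of $\Fbb_q$, so a linear polymatroid lies in the cone defining $\Rmc_q$. Rational data will be scaled to integers without comment. \emph{Generic} means lying in a suitable nonempty Zariski open set.

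\begin{definition}
Let a rational polymatroid $h$ on $\Nmc$ obey a set $\Phi$ of rules. The pair $(h,\Phi)$ is \emph{linearizable} if some linear $h'$ obeys $\Phi$ and has $h'(\Nmc)\ge h(\Nmc)$ and $h'(i)\le h(i)$ for all $i$.
\end{definition}

If $\Phi$ is the rule set of a network and $h$ is feasible, then $h'$ is feasible for the same rates, because
\[
h'(\Smc)=h'(\Nmc)\ge\omega(\Smc)\ge\textstyle\sum_{s\in\Smc} h'(s)\ge h'(\Smc).
\]
The feasible triples $(h,\omega,R)$ form a rational polyhedral cone. Part (a) therefore reduces to linearizing each rational feasible $h$. We use four known facts.

\emph{(F1) Multicast} \cite{ACLY,KM}. For a single source and integer rates in $\Rmc_o$, every sink is satisfied when each edge $e$ carries $R_e$ generic linear combinations of its inputs. This is the case $K=1$ of Theorem \ref{thm:main}.

\emph{(F2) Rado's theorem} \cite{Rado}. If $U_i$ is spanned by $R_i$ generic vectors of a subspace $Z_i$, then for any fixed subspace $M$,
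\[
\dim(M+U_S)=\min_{J\subseteq S}\{\dim(M+Z_J)+R(S\setminus J)\}.
\]

\emph{(F3) Four elements} \cite{MS,HRSV}. The V\'amos polymatroid $v$ on $\{A,B,C,D\}$ has value $2$ on singletons, $3$ on the \emph{five pairs} $AB,AC,AD,BC,BD$, and $4$ on all other nonempty sets. Every rational polymatroid on four elements is a linear polymatroid plus nonnegative rational multiples of the six relabelings of $v$. (The other 35 extreme rays come from uniform matroids by adding loops or parallel elements and by merging elements, so they are linear in every characteristic.)

\emph{(F4) Two operations}; see \cite{Lovasz}. \emph{Shrinking} an element $j$ of a polymatroid $h$ to rank $t$ gives the polymatroid $\hat h(S)=\min\{h(S),h(S\setminus j)+t\}$. Given weights $x_i\ge h(i)$, \emph{lifting} $h$ by a new element $u$ of rank $t$ gives the polymatroid with values $\min\{x(S),h(S)+t\}$ on $S$ and $h(S)+t$ on $Su$.

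We also need the following linear variants of $v$, in which $e_1,\dots,e_4$ is a basis.
\begin{equation}\label{eq:variants}
\begin{array}{l|cccc}
&A&B&C&D\\\hline
v(AB)\text{ raised to }4&\langle e_1,e_2\rangle&\langle e_3,e_4\rangle&\langle e_1,e_3\rangle&\langle e_2,e_4\rangle\\
v(BC)\text{ raised to }4&\langle e_1,e_2\rangle&\langle e_1,e_3\rangle&\langle e_2,e_3+e_4\rangle&\langle e_1,e_4\rangle\\
v(B)\text{ lowered to }1&\langle e_1,e_2\rangle&\langle e_3+e_4\rangle&\langle e_1,e_3\rangle&\langle e_2,e_4\rangle\\
A,B\text{ identified}&\langle e_1,e_2\rangle&\langle e_1,e_2\rangle&\langle e_1,e_3\rangle&\langle e_2,e_4\rangle
\end{array}
\end{equation}
Each of the first three rows changes only the stated value. Since $v$ obeys $S\to i$ only when $v(S)=4$, these three rows obey every rule that $v$ obeys.

Rules with a one-element premise will be removed by the next lemma.

\begin{lemma}[Splitting]\label{lem:split}
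Let $h$ obey $\Phi$, and let $j\to i$ belong to $\Phi$. Put $S^+=Si$ if $j\in S$, and $S^+=S$ otherwise. Let $\hat h$ be obtained by shrinking $j$ to rank $h(j|i)$, and let $\Phi^+$ consist of the rules $S^+\to l$ with $S\to k$ in $\Phi$ and $l\in\{k\}^+\setminus S^+$. Then $\hat h$ obeys $\Phi^+$. If $(\hat h,\Phi^+)$ is linearizable, so is $(h,\Phi)$.
\end{lemma}
\begin{IEEEproof}
Submodularity gives $\hat h(S^+)=h(S^+)=h(S)$ for all $S$, so $\hat h$ obeys $\Phi^+$. Moreover $\hat h(i)+\hat h(j)=h(j)$. Hence if $h'$ linearizes $(\hat h,\Phi^+)$, then $S\mapsto h'(S^+)$ linearizes $(h,\Phi)$.
\end{IEEEproof}

\section{Five Variables, and Networks of Size $(5,1)$}\label{sec:five}
Polymatroid duality turns functional dependencies into independence conditions, as in the familiar correspondence between guessing games and index coding \cite{Riis}. We solve the dual problem first. The generic projection in the proof is the device behind local coloring schemes \cite{SDL}.

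\begin{lemma}\label{lem:dual}
Let $g$ be a rational polymatroid on a five-element set $\Nmc$. After scaling $g$, there are subspaces $V_i\subseteq\Fbb^{g(\Nmc)}$ of dimensions $g(i)$ such that
\begin{equation}\label{eq:ind}
V_i\cap V_J=0\quad\text{whenever } i\notin J,\ |J|\le2\text{ and } I_g(i;J)=0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $d_{ij}=I_g(i;j)$, and let $H$ be the graph joining $i$ and $j$ when $d_{ij}=0$. Call a nonadjacent pair \emph{relevant} if it has a common neighbor. It suffices to find subspaces of dimensions $g(i)$, in a space of any dimension, that satisfy \eqref{eq:ind} and
\begin{equation}\label{eq:overlap}
\dim(V_j\cap V_k)\ge d_{jk}\quad\text{for every relevant pair }jk.
\end{equation}
Indeed, for $(i,J)$ as in \eqref{eq:ind}, $i$ is adjacent to every member of $J$, so $\dim V_{Ji}\le g(J)+g(i)=g(Ji)\le g(\Nmc)$. A generic linear map to $\Fbb^{g(\Nmc)}$ is then injective on all these $V_{Ji}$.

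\emph{Case 1: some vertex $u$ is adjacent to all the others.} Decompose the restriction of $g$ to the other four elements by (F3), and replace each V\'amos summand by the last row of \eqref{eq:variants}. Singleton ranks are unchanged and no pair rank increases, which gives \eqref{eq:overlap}. An independence in \eqref{eq:ind} holds in every summand. The only such independence in $v$ with $J\ne\emptyset$ is that of $C$ and $D$, and it survives the replacement. Finally, adjoin $V_u$ as a direct summand.

In the other cases, assume there is no such vertex. We assign to each $i$ a set of $g(i)$ coordinates and let $V_i$ be their span. Condition \eqref{eq:ind} holds if adjacent vertices receive disjoint sets. From $g(ij)+g(ik)\ge g(i)+g(jk)$ we have
\begin{equation}\label{eq:tri}
d_{ij}+d_{ik}\le g(i)\quad\text{if $j$ and $k$ are adjacent}.
\end{equation}

\emph{Case 2: $H$ is bipartite.} Use nested sets within each color class, and disjoint coordinates for the two classes. A relevant pair $jk$ lies in one class, so its sets share $\min\{g(j),g(k)\}\ge d_{jk}$ coordinates.

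\emph{Case 3: $H$ is a five-cycle.} Give each nonadjacent pair $jk$ its own block of $d_{jk}$ shared coordinates, and complete each set with new coordinates. The two non-neighbors of any vertex are adjacent, so the blocks fit by \eqref{eq:tri}.

\emph{Case 4: $H$ contains a triangle $123$.} The remaining pair $45$ is not relevant, since a common neighbor would be adjacent to all other vertices. Nor are $41,42,43$ all relevant, since their common neighbor would have to be $5$, with the same consequence. The same holds with $4$ and $5$ exchanged. Give $1,2,3$ disjoint sets. For $u\in\{4,5\}$ and each relevant pair $ui$, put $d_{ui}$ coordinates of the set of $i$ into the set of $u$, and complete the latter with new coordinates. There are at most two such pairs for each $u$, so they fit by \eqref{eq:tri}. If $4$ and $5$ are adjacent, \eqref{eq:tri} also lets them take disjoint portions of the set of each $i$.

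A triangle-free graph on five vertices is bipartite or a five-cycle, so the cases are exhaustive.
\end{IEEEproof}

\begin{theorem}\label{thm:five}
Every pair $(h,\Phi)$ on at most five elements is linearizable.
\end{theorem}
\begin{IEEEproof}
Add elements of rank zero until $|\Nmc|=5$. Close the rules with one-element premises under transitivity. If there is such a rule $j\to i$, apply Lemma \ref{lem:split}. By transitivity, the rules of $\Phi^+$ with one-element premises are exactly those of $\Phi$ whose premise is not $j$. They are again transitively closed, and there are fewer of them. Repeating this removes them all. A rule $\emptyset\to i$ means $h(i)=0$ and is enforced by $h'(i)\le h(i)$. We may thus assume that every premise has at least two elements.

Put $x_i=h(i)$, and consider the dual polymatroid
\[
g(S)=x(S)+h(\Nmc\setminus S)-h(\Nmc),
\]
for which $g(i)\le x_i$. Take $V_i$ from Lemma \ref{lem:dual} and choose surjections $\phi_i:\Fbb^{x_i}\to V_i$. Let $\mathcal C$ be the space of tuples $(c_i)$ with $\sum_i\phi_i(c_i)=0$, and let $h'(S)$ be the dimension of the projection of $\mathcal C$ to the blocks in $S$. Then $h'$ is linear, $h'(i)\le x_i$, and $h'(\Nmc)\ge x(\Nmc)-g(\Nmc)=h(\Nmc)$.

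For a rule $S\to i$, put $J=\Nmc\setminus Si$. Then $|J|\le2$ and $g(i|J)=x_i$. Hence $g(i)=x_i$ and $I_g(i;J)=0$, so $\phi_i$ is injective and $V_i\cap V_J=0$. A tuple of $\mathcal C$ that vanishes on $S$ therefore vanishes at $i$. Thus $h'$ obeys the rule.
\end{IEEEproof}

\begin{corollary}\label{cor:five}
Theorem \ref{thm:main}(a) holds when $K+L\le5$ and when $(K,L)=(5,1)$.
\end{corollary}
\begin{IEEEproof}
The first case is immediate. In the second, let $e$ be the edge, and let $h$ be rational and feasible. If $\In(e)\ne\Smc$, then $h$ is the direct sum of its restrictions to $\In(e)\cup\{e\}$ and to the other sources, and Theorem \ref{thm:five} applies to each summand.

Suppose $\In(e)=\Smc$. A sink that does not see $e$ can only demand a source of rate zero. Apply Theorem \ref{thm:five} to $h(\cdot|e)$ on $\Smc$, with all the rules it obeys. This gives subspaces $W_s$ with $\dim W_s\le\omega_s$ and $\dim W_{\Smc}\ge\omega(\Smc)-h(e)$. Represent the sources by the summands of $\bigoplus_s\Fbb^{\omega_s}$, map each summand onto $W_s$, and represent $e$ by the kernel of the resulting map to $W_{\Smc}$. The kernel has dimension at most $h(e)$. Modulo the kernel, the sources become the $W_s$, so every sink is satisfied.
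\end{IEEEproof}

\section{Networks with Two Sources and Four Edges}\label{sec:twofour}
We now linearize the two sources separately and superpose the results. The difficulty lies with \emph{relays}, meaning edges with no source among their inputs, because a relay must treat both sources in the same way.

\begin{theorem}\label{thm:twofour}
Theorem \ref{thm:main}(a) holds when $(K,L)=(2,4)$.
\end{theorem}

The proof occupies this section. Let the sources be $X,Y$ and the edges $1,2,3,4$. Let $h$ be feasible for $(\omega,R)$, with all data rational, and put $T=\omega_X+\omega_Y$. Call $S\subseteq\Emc$ \emph{decoding} if $h(X|S)=0$ or $h(Y|S)=0$.

\subsection{Reduction to One Relay}
If one source is never demanded, condition on it and use (F1). If every sink sees the source it does not demand, use a generic linear code: modulo either source it is a generic single-source code, so (F1) applies again. Otherwise the edges determine one source, and together with it they determine the other. We may therefore assume $h(\Emc)=T$.

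If some relay has a single input, apply Lemma \ref{lem:split} to the rule $j\to i$ of the earliest such relay in a topological order. The result is again a $(2,4)$ network, in which $i$ and $j$ both have input $\In(j)$. It has fewer relays with a single input, and the edges still have rank $T$. So we may assume that there are no such relays.

Next, suppose the inputs of a relay $e$ determine a source, say $X$. Add the sink $\In(e)\to X$ and then add $X$ to $\In(e)$. The new rules imply the old one, and $e$ is no longer a relay. So we may assume that no relay has a decoding set of inputs.

A relay with three inputs is now impossible, since those inputs would have rank $T$. Two or more relays are also impossible. The earliest one has two non-relay inputs, which would be the only non-relay edges and so would have rank $T$. After relabeling, there are two cases:
\begin{itemize}
\item there is no relay;
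\item the only relay has the rule $12\to3$, and every decoding set contains $4$.
\end{itemize}

\subsection{Separating the Sources}
For $S\subseteq\Emc$ put $a(S)=h(S|Y)$, $b(S)=h(S|X)$ and $z=a+b$. Then
\[
z(S)-h(S)=h(SX)+h(SY)-h(S)-T\ge0,
\]
with equality if $S$ is decoding. The following properties hold.
\begin{enumerate}
\item[(P1)] $a(\Emc)=\omega_X$, $b(\Emc)=\omega_Y$, and $a(i),b(i)\le R_i$ for all $i$.
\item[(P2)] $z(S)\le z(J)+R(S\setminus J)$ whenever $S$ is decoding and $J\subseteq S$.
\item[(P3)] If there is a relay, then for all $J\subseteq\{1,2\}$ and $r\in\{a,b\}$,
\[
R(\{1,2\}\setminus J)\ge r(3|J)+T-z(J34).
\]
\end{enumerate}
Here (P1) is clear, and (P2) follows from $h(S)\le h(J)+R(S\setminus J)$. For (P3), observe that
\[
R(\{1,2\}\setminus J)\ge h(123|J)\ge h(3|J)+h(12|J34)=h(3|J)+T-h(J34).
\]

\begin{lemma}\label{lem:profiles}
The polymatroids $a,b$ can be replaced by linear ones so that (P1)--(P3) still hold, with the same decoding sets, and each still obeys every rule it obeyed originally.
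\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:profiles}.
\end{IEEEproof}

\subsection{Constructing the Code}
Make this replacement. Regard $X,Y$ as vector spaces of dimensions $\omega_X,\omega_Y$, and represent $a,b$ by subspaces $Z_i^X\subseteq X$ and $Z_i^Y\subseteq Y$. Put $Z_i=Z_i^X\oplus Z_i^Y$, so that $\dim Z_S=z(S)$. Let $U_i$ be spanned by $R_i$ generic vectors of $Z_i$.

Consider any rule other than that of the relay. Let $S$ be the set of edges in its premise, and $M$ the span of the sources in its premise. By the rules preserved in Lemma \ref{lem:profiles}, $M+Z_S$ contains the demanded source, or contains $Z_i$ if the conclusion is an edge $i$. The rule is therefore satisfied once
\begin{equation}\label{eq:full}
M+U_S=M+Z_S .
\end{equation}
If the premise contains a source, \eqref{eq:full} follows from (P1), one edge at a time. Otherwise $S$ is decoding, and \eqref{eq:full} follows from (P2) and (F2). This completes the proof when there is no relay.

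If there is a relay, keep $U_1,U_2,U_4$, and replace $U_3$ by the span of $R_3$ generic vectors of
\[
Q=(U_1+U_2)\cap Z_{34}.
\]
The rule $12\to3$ now holds. It remains to recheck \eqref{eq:full} for premises containing $3$.

\emph{Premises containing $3$ and $4$.} The set $124$ is decoding and $z(124)=T$, so $U_1+U_2+U_4=X\oplus Y$. By the modular law, $Q+U_4=Z_{34}$. The old generators of $U_3$ can thus be replaced by vectors of $Q$ with the same images modulo $U_4$, and this choice preserves \eqref{eq:full}. As $Q\subseteq Z_{34}$, no choice makes the left side larger. Hence \eqref{eq:full} holds for a generic choice.

\emph{Premises containing $3$ but not $4$.} Such a premise contains a source, because every decoding set contains $4$ and there is no second relay. If it contains both sources, there is nothing to prove. By symmetry, let it be $\{X,3\}\cup S'$ with $S'\subseteq\{1,2\}$. By acyclicity the conclusion is $Y$ or $4$, and in either case $b(4|S'3)=0$. Put
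\[
G=Z^Y_{34}\cap Z^Y_{S'},\qquad N=Z^X_{34}\oplus G.
\]
Since $Z_3^Y\subseteq Z^Y_{34}\subseteq Z^Y_3+Z^Y_{S'}$, we have $Z^Y_{34}=Z^Y_3+G$. Consequently, for every $J\subseteq\{1,2\}$,
\[
\dim(N+Z_J)\ge a(J34)+b(J34)-b(3|J)\ge T-R(\{1,2\}\setminus J),
\]
where the last step is (P3). By (F2), $N+U_1+U_2=X\oplus Y$, and intersecting with $Z_{34}$ gives $N+Q=Z_{34}$. Also $N\subseteq X+Z_{S'}=X+U_{S'}$. Hence $Q$ maps onto $(X+Z_{S'34})/(X+U_{S'})$. This quotient has dimension $b(3|S')\le R_3$, so $U_3$ maps onto it as well. This gives \eqref{eq:full} and proves Theorem \ref{thm:twofour}.

Together with (F1) and Corollary \ref{cor:five}, this proves Theorem \ref{thm:main}(a).

\section{Four Forbidden Network Minors}\label{sec:minors}
The examples come from two sets of rules on $\{A,B,C,D,E,F\}$. Commas separate alternative premises, and ``all'' stands for every element outside the premise.
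\begin{align*}
\Phi_1:&\quad AB,\,AC,\,AD,\,BC,\,BD\to E;\qquad CDE,\,ABC,\,ABD,\,AEF,\,BEF\to\text{all}.\\
\Phi_2:&\quad AB,\,AD,\,BD\to E;\qquad ACE,\,BCE\to F;\qquad CDEF,\,ABC,\,ABDF\to\text{all}.
\end{align*}
Demands for a further message are used here to make pairs of variables dependent, in the spirit of \cite{SJ}. In each of the following networks, every edge has all the sources as its input.

\begin{center}
\begin{tabular}{|c|c|c|l|}\hline
Network&Sources&Edges&Sinks\\\hline
$\Asf_{3,3}$&$C,D,E$&$A,B,F$&the rules of $\Phi_1$ whose conclusion is a source\\
$\Asf_{4,2}$&$C,D,E,F$&$A,B$&the rules of $\Phi_2$ whose conclusion is a source\\
$\Asf_{2,5}$&$E,W$&$A,B,C,D,F$&each pair in $\Phi_1$ demands $E$, and each triple demands $W$\\
$\Asf_{6,1}$&$A,\dots,F$&$U$&$SU\to i$ for each rule $S\to i$ of $\Phi_1$\\\hline
\end{tabular}
\end{center}

Associate with these networks the linear forms
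\begin{align*}
\Lambda_{3,3}&=3R_A+3R_B+2R_F-3\omega_C-3\omega_D-5\omega_E,\\
\Lambda_{4,2}&=2R_A+2R_B-\omega_C-\omega_D-3\omega_E-2\omega_F,\\
\Lambda_{2,5}&=3R_A+3R_B+2R_C+2R_D+2R_F-5\omega_E-5\omega_W,\\
\Lambda_{6,1}&=5R_U-2\omega_A-2\omega_B-3\omega_C-3\omega_D-3\omega_F-5\omega_E.
\end{align*}
Let $\mathbf p(x)$ be the rate vector that gives rate $x$ to $A,B,C,D$, rate $1$ to $E$, rate $2x$ to $W$ and rate $3x$ to $U$, where present. It gives $F$ rate $1$ in $\Asf_{4,2}$ and rate $x$ in the other networks. In all four cases $\Lambda(\mathbf p(x))=2x-5$.

\begin{theorem}\label{thm:bad}
For each of the four networks:
\begin{enumerate}
\item[(i)] $\Lambda\ge0$ on $\Rmc_{\rm linear}$, so linear codes need $x\ge5/2$ to approach $\mathbf p(x)$;
\item[(ii)] $\mathbf p(2)\in\Rmc_o\setminus\Rmc_c$;
\item[(iii)] $\mathbf p(x)$ is a limit of points of $\Rmc_*$ for $x=\frac32\log_23=2.377\ldots$
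\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For a polymatroid $f$, define
\begin{align*}
\Ing&=f(AB)+f(AC)+f(AD)+f(BC)+f(BD)-f(A)-f(B)-f(CD)-f(ABC)-f(ABD),\\
\Delta&=2f(AB)+2f(AD)+2f(BD)-f(A)-f(B)-f(D)-3f(ABD).
\end{align*}
Ingleton's inequality \cite{Ingleton} states that $\Ing\ge0$ for ranks of subspaces. The Zhang--Yeung inequality \cite{ZY} states that $\Ing+\Delta\ge0$ for entropies. Both remain valid after conditioning on further variables, and under conic combinations and limits.

(i) Let $h$ be feasible for a network built from $\Phi_1$. Let $g$ be the restriction of $h$ to $\{A,\dots,F\}$, except that $g=h(\cdot|U)$ for $\Asf_{6,1}$. Then $g$ obeys $\Phi_1$. Let $T$ be its total rank, and put $f=g(\cdot|E)$. The rules give
\begin{equation}\label{eq:b1}
\begin{gathered}
f(ij)\le g(i)+g(j)-g(E)\ \text{ for the five pairs},\\
f(CD)=f(ABC)=f(ABD)=T-g(E),\qquad f(A),f(B)\ge T-g(E)-g(F).
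\end{gathered}
\end{equation}
Therefore
\[
\Ing\le3g(A)+3g(B)+2g(C)+2g(D)+2g(F)-5T\le\Lambda .
\]
The last step uses $T=\omega(\Smc)$ for $\Asf_{3,3}$ and $\Asf_{2,5}$, and $T\ge\omega(\Smc)-R_U$ for $\Asf_{6,1}$.

For $\Asf_{4,2}$, put $f=h(\cdot|E)$ and evaluate $\Ing$ with $C'=CF$ in place of $C$. The rules give
\begin{equation}\label{eq:b2}
\begin{gathered}
f(ij)\le h(i)+h(j)-\omega_E\ \text{ for }ij=AB,AD,BD,\\
f(AC')\le f(A)+\omega_C,\qquad f(BC')\le f(B)+\omega_C,\\
f(C'D)=f(ABC')=\omega_C+\omega_D+\omega_F,\qquad f(ABD)\ge\omega_C+\omega_D .
\end{gathered}
\end{equation}
Summing again gives $\Ing\le\Lambda$. Ingleton's inequality now proves (i).

(ii) At $\mathbf p(2)$, every feasible polymatroid has $\Ing\le\Lambda=-1$. We claim that also
\[
f(AB),f(AD),f(BD)\le3,\qquad f(D)=2,\qquad f(ABD)\ge4,\qquad f(A)+f(B)\ge4 .
\]
For $\Phi_1$, the relation $5\le T=g(CDE)\le2+2+1$ forces $T=5$, $g(E)=1$ and $f(D)=2$, and \eqref{eq:b1} gives the rest. For $\Phi_2$, use source independence, \eqref{eq:b2}, and
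\[
f(A)+f(B)+4\ge f(AC')+f(BC')\ge f(C')+f(ABC')=8 .
\]
The claim gives $\Delta\le0$, so the Zhang--Yeung inequality fails. Hence $\mathbf p(2)\notin\Rmc_c$.

It remains to exhibit feasible polymatroids, using (F4). Adjoin to $v$ an element $F$ equal to the whole ground set, and shrink $F$ to rank $2$. Lift the result by $E$, of rank $1$, with all weights $2$. Each of the five pairs then has rank $4$, with or without $E$. Each triple in $\Phi_1$ has the full rank $5$. This polymatroid is feasible at $\mathbf p(2)$ for $\Asf_{3,3}$. Adjoining $W=CD$ makes it feasible for $\Asf_{2,5}$. Lifting it instead by $U$, of rank $6$, with its singleton ranks as weights, makes it feasible for $\Asf_{6,1}$.

For $\Asf_{4,2}$, start from the polymatroid on $\{A,B,C,D,F\}$ with value $v(S\setminus F)+1$ if $S$ meets $\{C,F\}$, and $v(S)$ otherwise. Shrink $C$ to rank $2$. Then lift by $E$, of rank $1$, with the singleton ranks as weights. The sets $AB,AD,BD$ have rank $4$, with or without $E$. The sets $ACE,BCE$ have rank $5$, with or without $F$. The sets $CDEF,ABC,ABDF$ have the full rank $6$. So this polymatroid is feasible at $\mathbf p(2)$.

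(iii) See Appendix \ref{app:code}.
\end{IEEEproof}

Since $3^3<2^5$, the point in (iii) has $\Lambda<0$. Thus each of the four networks has both strict inclusions of Theorem \ref{thm:main}(b). Every size not listed in part (a) is coordinatewise at least one of $(3,3)$, $(4,2)$, $(2,5)$, $(6,1)$. Adding unused sources and edges of rate zero leaves the arguments above unchanged, and this completes the proof of Theorem \ref{thm:main}.

In \cite{LWW}, a forbidden minor for a property is a network that lacks it, although every network obtained from it by deleting sources, or deleting or contracting edges, has it.

\begin{corollary}
Each of the four networks is a forbidden minor both for sufficiency of linear codes and for tightness of the Shannon outer bound.
\end{corollary}
\begin{IEEEproof}
Each operation lowers $K$ or $L$ and raises neither. The result is covered by Theorem \ref{thm:main}(a), or has no edges or no sources and is trivial.
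\end{IEEEproof}

\section{Conclusions and Future Work}
The bound $K+L\le5$ of \cite{LWW} is the best possible bound on the total size, for linear codes and for Shannon inequalities alike. With six variables, the inner and outer bounds still agree at sizes $(1,5)$, $(2,4)$ and $(5,1)$, and both can fail at $(3,3)$ and $(4,2)$. With seven or more variables and at least one edge, both can fail as soon as there are two sources.

Two problems remain open: I) finding the capacity regions of the four networks, where the least achievable $x$ on the line $\mathbf p(x)$ lies between $2$ and $\frac32\log_23$; II) listing all forbidden minors of sizes $(3,3)$ and $(4,2)$, and deciding whether the lists for the two properties coincide.

\appendices
\section{Proof of Lemma \ref{lem:profiles}}\label{app:profiles}
Decompose $a$ and $b$ by (F3). We remove V\'amos summands one at a time, preserving all the required properties and creating no new V\'amos summand. By symmetry, suppose $b$ has a summand $tv$ with $t>0$, and name the edges $A,B,C,D$ accordingly. Every rule obeyed by $b$ is obeyed by each summand. Hence replacing $v$ by one of the first three rows of \eqref{eq:variants}, or by a symmetric version of one, preserves these rules and (P1). If there is a relay, $v$ obeys $12\to3$, so $\{C,D\}=\{1,2\}$. In that case take $A=3$ and $B=4$.

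\emph{Case 1: some pair containing $B$ is not decoding.} Raise $v$ to $4$ on this pair. In (P2) the raised value occurs only on the right side. In (P3) the pair contains $4$, so $r(3|J)$ is unchanged, while $z(J34)$ does not decrease. Both properties persist.

\emph{Case 2: all three pairs containing $B$ are decoding.} Because of the summand $tv$, each of these pairs has $b<\omega_Y$. The original rules of $b$ have been preserved, so none of the pairs determines $Y$ in $h$. They therefore determine $X$, and so $a(S)=\omega_X$ for every $S\supsetneq\{B\}$.

If $a(B)=0$, put $P=A$ and leave $a$ unchanged; here $a(A)=a(AB)=\omega_X$. If $a(B)>0$, put $P=B$ and raise the single value $a(B)$ to $\min\{R_B,\omega_X\}$. The new $a$ is a polymatroid, since all proper supersets of $\{B\}$ have rank $\omega_X$. It keeps its rules: $\emptyset\to B$ was not one of them, and if $B\to i$ was one, then $a(B)$ already equaled $\omega_X$. It has at least three pairs of full rank while $v$ has only one, so it has no V\'amos summand.

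In both situations $a(P)=\min\{R_P,\omega_X\}$. Now lower $v(P)$ to $1$ in $b$. Only values at $\{P\}$ have changed, so there are three things to check.
\begin{itemize}
\item \emph{(P2) with $S=\{P\}$.} If $\{P\}$ is decoding, it determines $X$, since $b(P)<\omega_Y$. Then $a(P)$ has not changed, and $z(P)$ has decreased.
\item \emph{(P2) with $J=\{P\}\subsetneq S$.} If $a(P)=\omega_X$, then $z(S)-z(P)=b(S)-b(P)\le R(S\setminus P)$ by (P1). If $a(P)=R_P$, the unchanged inequality for $J=\emptyset$ gives $z(S)\le R(S)\le z(P)+R(S\setminus P)$.
\item \emph{(P3).} If $P=4$, no term changes. If $P=3$, then $a$ is unchanged, and the only term affected is $b(3|\emptyset)$, which decreases.
\end{itemize}
After finitely many steps no V\'amos summand remains, and both polymatroids are linear.

\section{Proof of Theorem \ref{thm:bad}(iii)}\label{app:code}
We start from the known four-atom violation of Ingleton's inequality \cite{MS}, formed by two bits, their AND and their OR. It is padded so that the five pairs have equal entropy.

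Put $\kappa=\frac34\log_23$. Let $c,d$ be uniform strings of $n$ bits and $p,p'$ uniform strings of $\lceil(\kappa-1)n\rceil$ bits, all independent. Define
\[
\tilde A=(c\wedge d,p,p'),\qquad\tilde B=(c\vee d,p,p'),\qquad\tilde C=(c,p),\qquad\tilde D=(d,p').
\]
All sums of strings below are modulo $2$. The pair $(\tilde C,\tilde D)$ is uniform and determines the quadruple. Since $(c\wedge d)+(c\vee d)=c+d$, each of $(\tilde A,\tilde B,\tilde C)$ and $(\tilde A,\tilde B,\tilde D)$ also determines it.

Let $\Omega$ be the set of quadruples in which each of the four bit patterns occurs in $(c,d)$ at $n/4\pm n^{2/3}$ positions. Its probability tends to $1$. At a single position, the AND and the OR each have entropy $2-\kappa$, and each of the five pairs has entropy $3/2$. Counting types gives the following bounds, each up to a factor $2^{o(n)}$.
\begin{enumerate}
\item[(T1)] Each of $\tilde A,\tilde B$ takes at most $2^{\kappa n}$ values on $\Omega$.
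\item[(T2)] Each of the five pairs takes at most $2^{(2\kappa-1/2)n}$ values on $\Omega$.
\item[(T3)] A given value of $\tilde A$, or of $\tilde B$, occurs in at most $2^{\kappa n}$ members of $\Omega$, and with at most $2^{(\kappa-1/2)n}$ values of $\tilde C$.
\end{enumerate}
By (T1), we may identify the values of $\tilde A$ on $\Omega$ with distinct strings of a fixed length between $\kappa n$ and $\kappa n+o(n)$, and likewise for $\tilde B$. Other values are encoded arbitrarily. Fix $0<\delta<1/2$.

\emph{The network $\Asf_{3,3}$.} Let the sources $C,D$ be uniform strings of the same length as $\tilde C,\tilde D$. Let $E$ be a uniform string of $\lfloor(1/2-\delta)n\rfloor$ bits. For each value $e$ of $E$ and each $i\in\{A,B,C,D\}$, draw an independent uniform string $\sigma_i(e)$ of the appropriate length. Independently, draw a uniformly random function $\varphi$ with $\lceil(\kappa+\delta)n\rceil$ output bits. The encoders set
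\[
\tilde C=C+\sigma_C(E),\qquad\tilde D=D+\sigma_D(E),
\]
compute $\tilde A$ and $\tilde B$ from these, and send
\[
A=\tilde A+\sigma_A(E),\qquad B=\tilde B+\sigma_B(E),\qquad F=\varphi(\tilde C,\tilde D).
\]
The pair $(\tilde C,\tilde D)$ is uniform, so the quadruple lies in $\Omega$ with probability tending to $1$.

A sink holding one of the five pairs $(i,j)$ looks for a value $e$ such that $(i+\sigma_i(e),\,j+\sigma_j(e))$ lies in the corresponding projection of $\Omega$. The true value passes this test when the quadruple is in $\Omega$. For $e\ne E$, the shifts are independent of the received pair, so by (T2) $e$ passes with probability at most $2^{-n/2+o(n)}$. A union bound shows that $E$ is recovered with probability tending to $1$.

The sinks $ABC$ and $ABD$ recover $E$ in this way, then the quadruple, and then all the sources. The sinks $AEF$ and $BEF$ know $\tilde A$ or $\tilde B$. By (T3), the probability that a second compatible member of $\Omega$ has the same value of $\varphi$ is at most $2^{-\delta n+o(n)}$. So these sinks also recover all the sources.

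\emph{The network $\Asf_{2,5}$.} Use the same code with $W=(C,D)$.

\emph{The network $\Asf_{6,1}$.} We use the conversion of \cite{EEL}. Let $A^\circ,B^\circ,F^\circ$ be the edge messages of the code for $\Asf_{3,3}$, and let the sources $A,B,F$ be uniform strings of the same lengths. Send
\[
U=(A+A^\circ,\ B+B^\circ,\ F+F^\circ).
\]
A sink holding one of $A,B,F$ learns the corresponding edge message, and can run the decoders above. A sink that knows $C,D,E$ recovers all six sources from $U$.

\emph{The network $\Asf_{4,2}$.} Let $F$ be a uniform source of the same length as $E$. Use the code for $\Asf_{3,3}$ without $\varphi$, replacing the shifts $\sigma_C(e)$ by independent shifts $\sigma_C(e,u)$ indexed by the values of $(E,F)$. The sinks $AB,AD,BD$ recover $E$ as before. The sink $ACE$ knows $\tilde A$, and looks for $u$ such that $C+\sigma_C(E,u)$ occurs with $\tilde A$ in $\Omega$. By (T3), a wrong $u$ passes with probability at most $2^{-n/2+o(n)}$, so $F$ is recovered with probability tending to $1$. The sink $BCE$ is symmetric. The sinks $ABC$ and $ABDF$ thus know $E$ and $F$, then the quadruple, and then all the sources.

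\emph{Removing the errors.} In each network, fix shifts and a function $\varphi$ for which the probability that some sink errs is $o(1)$. Every edge sees all the sources, and every sink sees an edge. On those source tuples for which some sink would err, let every edge send a flag and the whole source tuple. Decoding is then exact, and the entropy of each edge exceeds its former length by at most $1+o(n)$.

Dividing the entropies by $n$ gives points of $\Rmc_*$. As $n\to\infty$ and then $\delta\to0$, these points, with the edge rates set to the bounds just obtained, tend to $\frac12\mathbf p(2\kappa)$. Since $\Rmc_*$ is a cone and $2\kappa=\frac32\log_23$, this proves (iii).

\end{document}
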